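\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cb}{\mathcal B}
\newcommand{\cp}{\mathcal P}
\newcommand{\de}{\delta}
\newcommand{\inv}{^{-1}}
\newcommand{\lej}{\le_{J,\delta}}

\begin{document}

\title[Lusztig's partition of a partial flag variety]{A short proof of the closure relation for Lusztig's partition of a partial flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of He's theorem that the pieces of Lusztig's partition of a partial flag variety are images of Deligne-Lusztig varieties, and of his description of their closures.
\end{abstract}
\maketitle

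\section*{Introduction}

The Deligne-Lusztig varieties $\cb_w$ of \cite{DL} stratify the flag variety $\cb$ of a reductive group over a finite field. On a partial flag variety $\cp_J$ their role is played by the pieces $\cp_{J,w}$, defined by Lusztig and studied further by B\'edard (see \cite{Be} and \cite[section 4]{Lu}). He \cite[Theorem 3.1]{H3} proved that each piece is the image of certain Deligne-Lusztig varieties, and established the closure relation conjectured by Lusztig. His proof goes through the orbits on an auxiliary $G\times G$-variety, B\'edard's bijection, and the theory of partial conjugation in \cite{H2}. Closure theorems for closely related orbit problems are due to Wedhorn \cite{We}, who uses the classification of $F$-zips and the wonderful compactification, to Pink, Wedhorn and Ziegler \cite[Theorem 6.2]{PWZ}, who use an induction on zip data, and to Viehmann \cite{Vi}, who uses loop groups.

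Here we prove the whole of He's theorem (Theorem \ref{main}) without any of these tools. We need only Lang's theorem and textbook facts on Bruhat cells and parabolic subgroups. The argument takes place in one fibre of $\cb\to\cp_J$ at a time, that is, among the Borel subgroups of a given parabolic subgroup $P$. Applying Frobenius and projecting back to $P$ maps this fibre to itself, and Lusztig's refinement of $P$ does not change the fixed points. This identifies the piece containing $P$. Comparing a fixed point with any other point of the fibre gives a subword relation in the Weyl group, and a shortest solution of that relation gives the closure order. The basic properties of this order, which are an input in \cite{H3}, come out as a corollary.

Several of the individual steps have antecedents. The order is He's \cite{H1,H2}, and Lemma \ref{subword} is a variant of the Bruhat order lemmas in \cite[section 3]{H1}, \cite[section 4]{We} and \cite[section 6]{PWZ}. Lemma \ref{shift} (2) is the cyclic shift from the proof of \cite[Theorem 1.6]{DL}. The identity \ref{ref} (c) is the transitivity of projections in a building \cite{Ti}, and is applied to Lusztig's pieces in \cite[2.2]{Ho}. Our fixed points are analogous to Oort's final filtrations \cite{Oo}. That they lie in all the refinements of $P$ is in substance \cite[Lemmas 2.3 and 2.4]{H3} (see also \cite[section 2]{We}), and Lang's theorem is applied to the same Levi subgroup in \cite[Lemma 2.2]{H3}. Our contribution is the direct route through these ideas. Every such step is proved below.

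\section{Two lemmas on the Weyl group}

\subsection{} Throughout, $G$ is a connected reductive group over $\overline{\mathbf F}_q$ and $F$ is the Frobenius map of an $\mathbf F_q$-structure on $G$. Choose a maximal torus $T$ and a Borel subgroup $B\supset T$, both stable under $F$. The Weyl group $W$ has simple reflections $I$, length function $l$ and Bruhat order $\le$, and $F$ acts on $(W,I)$ by an automorphism $\de$. We denote by $\dot w$ a lift of $w\in W$ to $N_G(T)$.

Call a product $ab$ in $W$ \emph{reduced} if $l(ab)=l(a)+l(b)$. A subset $K\subset I$ generates a subgroup $W_K$, and ${}^KW$ consists of the shortest elements of the cosets $W_Kw$. Thus $xw$ is reduced whenever $x\in W_K$ and $w\in{}^KW$.

\subsection{}\label{order} We fix $J\subset I$ and let $W_J$ act on $W$ by $x\cdot v=xv\de(x)\inv$. For $w\in{}^JW$ and $x\in W_J$,
\[\tag{a} l(x\cdot w)\ge l(xw)-l(x)=l(w).\]
So the set $(W_J\cdot w)_{\min}$ of shortest elements in the orbit of $w$ consists of those of length $l(w)$. For $w\in{}^JW$ and $v\in W$, define
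\[w\lej v\iff u\le v\ \text{ for some } u\in(W_J\cdot w)_{\min}.\]
The action and the relation in \cite[1.3 and 1.4]{H3} are obtained from these by inverting the elements of $W$. Our $w\lej v$ is written $w\inv\lej v\inv$ there.

\subsection{}\label{D} For $a,b\in W$, put
\[D(a,b)=\{a'b';\ a'\le a,\ b'\le b,\ a'b'\text{ is reduced}\}.\]
Concatenate a reduced word for $a$ with one for $b$. By the subword property of the Bruhat order, $D(a,b)$ is the set of elements represented by reduced subwords of the result. In particular,

(a) if $u\in D(a,b)$ and $u'\le u$, then $u'\in D(a,b)$.

\begin{lem}\label{subword}
Let $w\in{}^JW$ and $v\in W$. If $xw\in D(v,\de(x))$ for some $x\in W_J$, then $w\lej v$.
\end{lem}

\begin{proof}
Take such an $x$ of minimal length, and write $xw$ as a reduced product $u\de(y)$ with $u\le v$ and $y\le x$. Then $y\in W_J$ and $xw\in D(v,\de(y))$. Since $xw$ and $yw$ are reduced, $yw\le xw$. So $yw\in D(v,\de(y))$ by \ref{D} (a), and minimality forces $y=x$. Hence $u=x\cdot w$ and $l(u)=l(xw)-l(x)=l(w)$.
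\end{proof}

\begin{lem}\label{descent}
Let $w\in{}^JW$ and $x\in W_J$, and suppose that $v=x\cdot w$ has length $l(w)$. If $s\in J$ and $sv<v$, then $l(sx)<l(x)$ and $l(s\cdot v)=l(w)$.
\end{lem}

\begin{proof}
From $sxw=sv\de(x)$ we get $l(sx)+l(w)\le l(w)-1+l(x)$. By \ref{order} (a), $l(w)\le l(s\cdot v)\le l(sv)+1=l(w)$.
\end{proof}

\section{Borel subgroups in a parabolic subgroup}

\subsection{}\label{pos} We write ${}^gH=gHg\inv$. For $K\subset I$, let $P_K\supset B$ be the standard parabolic subgroup of type $K$, $L_K\supset T$ its Levi subgroup, and $\cp_K$ the variety of its conjugates. The unipotent radical of a parabolic subgroup $P$ is $U_P$. Put $\cb=\cp_\emptyset$, and let $p:\cb\to\cp_J$ be the projection ${}^gB\mapsto{}^gP_J$.

The relative position $\pos(P,Q)$ of $P\in\cp_K$ and $Q\in\cp_{K'}$ is the shortest $u\in W$ such that $(P,Q)$ is conjugate to $(P_K,{}^{\dot u}P_{K'})$. It lies in ${}^KW$, and $\pos(B_1,B_2)\in W_KuW_{K'}$ for all Borel subgroups $B_1\subset P$ and $B_2\subset Q$.

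For $B_1,B_2\in\cb$ we abbreviate $\pos(B_1,B_2)=a$ to $B_1\xrightarrow{a}B_2$. In this case $p(B_1)=p(B_2)$ if and only if $a\in W_J$. The map $F$ is bijective on $\cb$ and transforms relative positions by $\de$. The multiplication rules for Bruhat cells give the following.

(a) If $ab$ is reduced, then $B_1\xrightarrow{ab}B_3$ if and only if $B_1\xrightarrow{a}B_2\xrightarrow{b}B_3$ for some $B_2$.

(b) For any $a,b$, if $B_1\xrightarrow{a}B_2\xrightarrow{b}B_3$, then $\pos(B_1,B_3)\in D(a,b)$.

For (b), use $B\dot uB\dot sB\subset B\dot u\dot sB\cup B\dot uB$ for each letter $s$ of a reduced word for $b$, and recall that any word has a reduced subword with the same product.

\subsection{}\label{DL} The Deligne-Lusztig variety attached to $v\in W$ is
\[\cb_v=\{B_1\in\cb;\ B_1\xrightarrow{v}F(B_1)\}=\{{}^gB;\ g\inv F(g)\in B\dot vB\}.\]
The Lang map $g\mapsto g\inv F(g)$ is surjective and open, and so is $G\to\cb$. Therefore $\cb_v\ne\emptyset$, and the closure relation for Bruhat cells gives
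\[\tag{a}\overline{\cb_v}=\bigsqcup_{u\le v}\cb_u.\]

\begin{lem}\label{shift}
Let $v\in W$.

(1) For any $x\in W_J$, the sets $p(\cb_v)$ and $p(\cb_{x\cdot v})$ have a point in common.

(2) If $s\in J$, $sv<v$ and $l(s\cdot v)=l(v)$, then $p(\cb_v)=p(\cb_{s\cdot v})$.
\end{lem}

\begin{proof}
(1) Choose $g$ with $g\inv F(g)=\dot v$ and put $h=g\dot x\inv$. Then ${}^gB\in\cb_v$, ${}^hB\in\cb_{x\cdot v}$ and ${}^gP_J={}^hP_J$.

(2) Put $u=sv$, so that $v=su$ and $s\cdot v=u\de(s)$ are reduced products. Consider the pairs $(B_1,B_2)$ with
\[B_1\xrightarrow{s}B_2\xrightarrow{u}F(B_1),\quad\text{or equivalently,}\quad B_2\xrightarrow{u}F(B_1)\xrightarrow{\de(s)}F(B_2).\]
By \ref{pos} (a) and the bijectivity of $F$, their first entries make up $\cb_v$ and their second entries make up $\cb_{s\cdot v}$. Each pair satisfies $p(B_1)=p(B_2)$.
\end{proof}

\subsection{}\label{ref} Given $P\in\cp_K$ and $Q\in\cp_{K'}$, put $P^Q=(P\cap Q)U_P\subset P$. We use the standard fact (see \cite[1.3 (a)]{Lu}) that

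(a) $P^Q$ is a parabolic subgroup of type $K\cap uK'u\inv$, where $u=\pos(P,Q)$.

In particular, $P^{B_2}$ is a Borel subgroup for every $B_2\in\cb$. We also need two properties of this Borel subgroup.

(b) For a Borel subgroup $B_1\subset P$, we have $P^{B_2}=B_1$ if and only if $\pos(B_1,B_2)\in{}^KW$.

(c) If $B_2\subset Q$, then $P^{B_2}=(P^Q)^{B_2}$.

In (b) we may take $B_1=B$, $P=P_K$ and $B_2={}^{\dot u}B$. Then $P^{B_2}=(L_K\cap{}^{\dot u}B)U_{P_K}$. This equals $B$ exactly when $u\inv$ keeps the positive roots of $L_K$ positive, that is, when $u\in{}^KW$. In (c), the inclusions $P\cap B_2\subset P^Q\cap B_2$ and $U_P\subset U_{P^Q}$ show that the first Borel subgroup is contained in the second, so the two are equal.

\subsection{} Lusztig's partition is defined as follows. Starting from $P^0=P\in\cp_J$, form the refinements $P^{n+1}=(P^n)^{F(P^n)}$. They decrease, so they are eventually equal to a parabolic subgroup $P^\infty$. Put
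\[w_P=\pos(P^\infty,F(P^\infty)),\qquad \cp_{J,w}=\{P\in\cp_J;\ w_P=w\}.\]

\begin{prop}\label{pieces}
For every $P\in\cp_J$, there is exactly one $w\in{}^JW$ with $P\in p(\cb_w)$, namely $w=w_P$. Hence $\cp_J=\bigsqcup_{w\in{}^JW}\cp_{J,w}$, and $\cp_{J,w}=p(\cb_w)$ for $w\in{}^JW$.
\end{prop}

\begin{proof}
For a parabolic subgroup $Q$, of type $K$ say, set
\[\Fix(Q)=\{B_1\in\cb;\ Q^{F(B_1)}=B_1\}=\{B_1\in\cb;\ B_1\subset Q,\ \pos(B_1,F(B_1))\in{}^KW\}.\]
The two descriptions agree by \ref{ref} (b). By the second one, we must show that $\Fix(P)$ is a nonempty subset of $\cb_{w_P}$.

Both $\Fix(P^n)$ and $\Fix(P^{n+1})$ consist of Borel subgroups $B_1$ of $P^n$. For any such $B_1$ we have $F(B_1)\subset F(P^n)$, so $(P^n)^{F(B_1)}=(P^{n+1})^{F(B_1)}$ by \ref{ref} (c). Thus $\Fix(P^n)=\Fix(P^{n+1})$ for all $n$, and
\[\Fix(P)=\Fix(P^\infty).\]

Let $Q=P^\infty$, let $K$ be its type, and let $w=w_P\in{}^KW$. Since $Q^{F(Q)}=Q$, \ref{ref} (a) gives $w\de(K)w\inv=K$. So the double coset $W_KwW_{\de(K)}=W_Kw$ meets ${}^KW$ only in $w$. Hence $\Fix(Q)\subset\cb_w$.

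To find a point of $\Fix(Q)$, write $Q={}^gP_K$. As ${}^{\dot w}L_{\de(K)}=L_K$, the element $g\inv F(g)\in P_K\dot wP_{\de(K)}$ lies in $U_{P_K}m\dot wU_{P_{\de(K)}}$ for some $m\in L_K$. Lang's theorem for the Frobenius map $z\mapsto\dot wF(z)\dot w\inv$ of $L_K$ provides $z\in L_K$ with $z\inv m\dot wF(z)=\dot w$. Then
\[(gz)\inv F(gz)\in U_{P_K}\dot wU_{P_{\de(K)}}\subset B\dot wB.\]
So the Borel subgroup ${}^{gz}B$ of $Q$ lies in $\cb_w$, and therefore in $\Fix(Q)$.
\end{proof}

\section{The closures of the pieces}

\begin{thm}[He]\label{main}
(1) If $w\in{}^JW$ and $v\in(W_J\cdot w)_{\min}$, then
\[p(\cb_v)=p(\cb_w)=\cp_{J,w}.\]

(2) For every $v\in W$,
\[\overline{p(\cb_v)}=p(\overline{\cb_v})=\bigsqcup_{w\in{}^JW,\ w\lej v}\cp_{J,w}.\]
When $v\in{}^JW$, this is the closure of $\cp_{J,v}$.
\end{thm}

\begin{rmk}
This is \cite[Theorem 3.1]{H3} in the conventions of \ref{order}. We write $p(\cb_v)$ on the left of (2) because the pieces are indexed only by ${}^JW$.
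\end{rmk}

\begin{proof}
(1) The second equality is in Proposition \ref{pieces}. For the first, write $v=x\cdot w$ with $x\in W_J$ and use induction on $l(x)$. If $v\in{}^JW$, which includes the case $x=1$, then $\cp_{J,v}$ meets $\cp_{J,w}$ by Lemma \ref{shift} (1), and so $v=w$. Otherwise $sv<v$ for some $s\in J$. By Lemma \ref{descent}, $s\cdot v=(sx)\cdot w$ has length $l(w)$ and $l(sx)<l(x)$. Lemma \ref{shift} (2) and the induction hypothesis give $p(\cb_v)=p(\cb_{s\cdot v})=p(\cb_w)$.

(2) The first equality holds because $p$ is proper. If $w\lej v$, choose $u\in(W_J\cdot w)_{\min}$ with $u\le v$. Then $\cp_{J,w}=p(\cb_u)\subset p(\overline{\cb_v})$ by (1) and \ref{DL} (a).

Conversely, let $P\in p(\overline{\cb_v})$ and $w=w_P$. Then $P$ contains some $B_1\in\cb_u$ with $u\le v$. By Proposition \ref{pieces}, it also contains some $B_2\in\cb_w$. Put $x=\pos(B_1,B_2)\in W_J$. There are two paths from $B_1$ to $F(B_2)$:
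\[B_1\xrightarrow{x}B_2\xrightarrow{w}F(B_2),\qquad B_1\xrightarrow{u}F(B_1)\xrightarrow{\de(x)}F(B_2).\]
Since $xw$ is reduced, the first gives $\pos(B_1,F(B_2))=xw$. The second then gives $xw\in D(u,\de(x))\subset D(v,\de(x))$ by \ref{pos} (b). So $w\lej v$ by Lemma \ref{subword}.
\end{proof}

\subsection{} The theorem also recovers the facts about $\lej$ that are quoted from \cite{H2} in \cite[1.4]{H3}, for the orbits that meet ${}^JW$. It shows as well that $\lej$ is the order used in \cite{We} and \cite{PWZ}, where no condition on lengths is imposed.

\begin{cor}
Let $w,w'\in{}^JW$ and $v\in W$.

(1) We have $w\lej v$ if and only if $x\cdot w\le v$ for some $x\in W_J$. In particular, $(W_J\cdot w)_{\min}$ is the set of Bruhat-minimal elements of $W_J\cdot w$.

(2) If $v\in(W_J\cdot w')_{\min}$, then $w\lej v$ if and only if $w\lej w'$.

(3) The relation $\lej$ is a partial order on ${}^JW$, and $\cp_{J,w}$ is locally closed.
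\end{cor}

\begin{proof}
The pieces are nonempty. So by Theorem \ref{main} (2), $w\lej v$ holds if and only if $\cp_{J,w}$ meets $\overline{p(\cb_v)}$, and if and only if it is contained in $\overline{p(\cb_v)}$. This proves transitivity, and (2) follows from Theorem \ref{main} (1).

If $x\cdot w\le v$, then $\cp_{J,w}$ meets $p(\cb_{x\cdot w})\subset\overline{p(\cb_v)}$ by Lemma \ref{shift} (1), so $w\lej v$. The converse is clear. Taking $v\in W_J\cdot w$, we see that every element of the orbit lies above one of length $l(w)$. This proves (1).

If $w\lej w'$ and $w'\lej w$, then $l(w)=l(w')$, so $w'\in(W_J\cdot w)_{\min}$. Then $\cp_{J,w'}=\cp_{J,w}$ and $w'=w$. Finally, $\overline{\cp_{J,w}}-\cp_{J,w}$ is closed, being the union of the closures of the pieces indexed by elements strictly below $w$.
\end{proof}

\end{document}
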